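\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title{A Short Proof of Galvin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\begin{abstract}
We give a short proof in ZFC that every finite coloring of the pairs of a regular, non-left-separated space with a point-countable base takes at most two values on some topological copy of the rationals. The theorem is due to Raghavan and Todorcevic, who assumed large cardinals, and to Inamdar, who removed that assumption. Their games and ranks are replaced here by a pigeonhole argument over one countable elementary submodel.
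\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the number of colors that survive when a finite coloring of $[\R]^2$ is restricted to a well chosen topological copy of $\Q$. By comparing the order of the reals with a well-ordering, Sierpi\'nski~\cite{S33} obtained a coloring that takes two values on every such copy. Galvin conjectured in 1970 that every finite coloring can be brought down to two values. Baumgartner~\cite{Ba} showed that this is false for any countable Hausdorff space in place of $\R$.

Raghavan and Todorcevic~\cite{RT} proved the conjecture, and extended it to a wide class of spaces, by playing a game in the stationary tower below a Woodin or strongly compact cardinal. Eisworth~\cite{E} used a game with normal ideals instead, and showed that a Ramsey cardinal suffices for sets of reals. Inamdar~\cite{I} then proved the full theorem in ZFC. In place of the game he uses ranks of Galvin--Hajnal type and an operator on ideals that comes from Shelah's work on pcf theory. Our purpose is to prove the full theorem, also in ZFC, without any of these tools. Apart from the basic properties of elementary submodels, the proof quotes only the classical topological characterization of $\Q$.

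A few words on the method, and on what is borrowed. The outline is that of \cite{RT}. One isolates \emph{saturated pairs} of large sets, between which two given colors cannot be avoided. A \emph{winner} is, roughly, a point approached by a sequence of pairwise saturated large sets, and the copy of $\Q$ is assembled from winners. The difficulty is to show that winners exist. In the earlier proofs the two colors are fixed first. One can then split a large set into a saturated pair again and again, but the game, or the rank, is needed to make some point survive infinitely many splittings.

We make the choices in the opposite order. The point is fixed first, together with a countable model $M$, and each splitting is tailored to that point while remaining an element of $M$ (Lemma~\ref{lem:split}). The point then survives by construction. The colors may change from one splitting to the next, but there are only finitely many, so they can be stabilized afterwards. This is the new part of the argument. The idea of letting the notion of largeness vary is taken from \cite{E} and \cite{I}, and other debts are recorded where they occur. The results are stated precisely in Section~\ref{sec:degrees}.

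\section{Ramsey degrees of the rationals}\label{sec:degrees}

\begin{Def}
The \emph{$2$-dimensional Ramsey degree of $\Q$} in a space $X$ is the least $t$, if there is one, such that for every integer $l\geq 1$ and every $c:[X]^2\to l$ some $Y\subseteq X$ homeomorphic to $\Q$ satisfies $|c''[Y]^2|\leq t$.

A base of $X$ is \emph{point-countable} if each point lies in only countably many of its members. The space $X$ is \emph{left-separated} if it has a well-ordering in which the set of predecessors of each point is closed.
\end{Def}

The following is the main theorem of \cite{RT}, where a proper class of Woodin cardinals or a strongly compact cardinal is assumed. As stated, it is \cite[Theorem~D]{I}.

\begin{Theorem}\label{thm:general}
Let $X$ be a regular space with a point-countable base. If $X$ is not left-separated, then the $2$-dimensional Ramsey degree of $\Q$ in $X$ is at most $2$.
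\end{Theorem}

Galvin's conjecture is the case $X=\R$ of the next statement.

\begin{Cor}\label{cor:metric}
The $2$-dimensional Ramsey degree of $\Q$ is at most $2$ in every metric space that is not $\sigma$-discrete, and in particular in every uncountable set of reals.
\end{Cor}

For sets of reals the bound is attained, by Sierpi\'nski's coloring. In a $\sigma$-discrete metric space the degree does not exist, by a theorem of Todorcevic and Weiss quoted in \cite{RT}.

\section{Notation}\label{sec:notation}

All spaces are $T_1$. We write $c(x,y)$ for $c(\{x,y\})$, and $\F+A$ for $\F\cup\{A\}$. For a regular uncountable cardinal $\theta$, $H(\theta)$ is the collection of sets whose transitive closure has size less than $\theta$. Three facts about an elementary submodel $M\prec H(\theta)$ are used without comment: every element of $H(\theta)$ definable there from elements of $M$ belongs to $M$; every non-empty element of $M$ meets $M$; and every countable element of $M$ is a subset of $M$. By the last fact, countably many prescribed objects can be put into $M$ by prescribing a single one.

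\section{Preliminaries}\label{sec:prelim}

Until the end of the proof of Theorem~\ref{thm:main}, fix a space $X$ that is not left-separated, a point-countable base $\BB$ of $X$, and a coloring $c:[X]^2\to l$ with $1\leq l<\omega$. Let $\Omega$ be the set of countable subsets of $X$ that are not closed. As in \cite{RT}, choose for each $a\in\Omega$ a point
\[
 x_a\in\overline{a}\setminus a .
\]
Fix a regular uncountable $\theta$ with $X,\BB,\Pset(\Pset(\Omega))\in H(\theta)$.

The first lemma is one direction of a theorem of Fleissner~\cite{F}. It is the only place where we need that $X$ is not left-separated, and we include its proof.

\begin{Lemma}\label{lem:stationary}
Every $z\in H(\theta)$ belongs to a countable $M\prec H(\theta)$ with $M\cap X\in\Omega$.
\end{Lemma}

\begin{proof}
Suppose that $z$ is a counterexample, and consider any $N\prec H(\theta)$ with $z\in N$. Each countable subset of $N\cap X$ is included in a countable $M\prec N$ with $z\in M$, and $M\cap X$ is closed. Since $X$ is first countable, $N\cap X$ is closed.

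We show by induction on $|N|$ that $N\cap X$ is left-separated; the case $N=H(\theta)$ is then a contradiction. If $N$ is countable, any ordering of type at most $\omega$ will do. Otherwise $N$ is the union of a continuous increasing chain of smaller elementary submodels $N_\alpha$ containing $z$. Let $<_\alpha$ left-separate the closed set $X_\alpha=N_\alpha\cap X$. Order the points of $N\cap X$ by the index $\alpha$ at which they first appear, and break ties by $<_\alpha$. The index $\alpha$ of a point $x$ is zero or a successor. So, putting $X_{-1}=\emptyset$, the predecessors of $x$ form the closed set $X_{\alpha-1}\cup\{y\in X_\alpha: y<_\alpha x\}$.
\end{proof}

Our notion of largeness is suggested by the representation of normal filters through elementary submodels, due to Burke~\cite{Bu}. No facts about normal filters will be needed.

\begin{Def}\label{def:condition}
Let $\F\subseteq\Pset(\Omega)$. A countable $M\prec H(\theta)$ \emph{realizes} $\F$ if $\F\in M$, $M\cap X\in\Omega$, and
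\[
 M\cap X\in A\quad\text{for every }A\in\F\cap M .
\]
We call $\F$ a \emph{condition} if every $z\in H(\theta)$ belongs to some $M$ that realizes $\F$. The set of conditions is denoted by $\PP$. An \emph{extension} of $\F$ is a condition that includes $\F$. A set $A\subseteq\Omega$ is \emph{$\F$-positive} if $\F+A$ is a condition.
\end{Def}

Lemma~\ref{lem:stationary} says that $\emptyset$ is a condition. For each $\F\subseteq\Pset(\Omega)$ that is not a condition, choose $w(\F)\in H(\theta)$ belonging to no $M$ that realizes $\F$. Since $\theta$ is regular, the function $w$ is in $H(\theta)$.

\begin{Def}\label{def:model}
A \emph{model} is a countable $M\prec H(\theta)$ such that $M\cap X\in\Omega$ and
\[
 X,\ \BB,\ c,\ \Omega,\ \langle x_a:a\in\Omega\rangle,\ \PP,\ w\ \in\ M .
\]
For a model $M$ we write $x_M$ for $x_{M\cap X}$.
\end{Def}

\begin{Lemma}\label{lem:basic}
Let $\F\subseteq\Pset(\Omega)$ and $A\subseteq\Omega$.
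\begin{enumerate}
\item If $\F$ is a condition, then every $z\in H(\theta)$ belongs to a model realizing $\F$. Conversely, if some model realizes $\F$, then $\F$ is a condition.
\item If a model $M$ realizes $\F$ and $M\cap X\in A\in M$, then $M$ realizes $\F+A$, and so $A$ is $\F$-positive.
\item Every subfamily of a condition is a condition.
\item If $A$ is $\F$-positive, then every $x\in X$ lies in a member of $A$, so that $A\neq\emptyset$. Moreover, $A\cap B$ is then $\F$-positive for every $B\in\F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the first half of (1), adjoin to $z$ the parameters in Definition~\ref{def:model}. For the second, a model realizing a non-condition $\F$ would contain $w(\F)$, which is impossible. Item (2) is now immediate. For (3), note that if $M$ realizes a family, then it realizes each subfamily that belongs to $M$. For (4), take a model $M$ that realizes $\F+A$ and contains $\F$, $A$ and $x$. Then $x\in M\cap X\in A$. If $M$ is also chosen to contain $B$, then $M\cap X\in A\cap B\in M$, and (2) applies.
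\end{proof}

The next observation, from \cite{RT}, explains the role of the point-countable base.

\begin{Lemma}\label{lem:base}
If $M$ is a model and $x_M\in U\in\BB$, then $U\in M$.
\end{Lemma}

\begin{proof}
As $x_M\in\overline{M\cap X}$, there is $y\in U\cap M$. The set $\{V\in\BB:y\in V\}$ is a countable element of $M$, hence a subset of $M$.
\end{proof}

We shall twice use a familiar form of the pigeonhole principle.

\begin{Lemma}\label{lem:pigeon}
If a non-empty partial order $P$ is the union of upward closed sets $D_1,\dots,D_k$, then there are $i$ and $p\in P$ such that every $q\leq p$ is in $D_i$.
\end{Lemma}

\begin{proof}
Otherwise choose $p_1\geq\dots\geq p_k$ with $p_i\notin D_i$. Then $p_k$ is in no $D_i$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Let $\KK$ be the finite set of all $K\subseteq l$ with $|K|\leq 2$. For $K\in\KK$, $x\in X$ and $U\subseteq X$, put
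\[
 E_K(x)=\{b\in\Omega: x_b\neq x\text{ and }c(x,x_b)\in K\},
 \qquad
 \widehat U=\{b\in\Omega:x_b\in U\}.
\]
Note that if $a,b\in\Omega$ and $x_a\in b$, then $x_a\neq x_b$.

\begin{Def}\label{def:saturated}
For $a,b\in\Omega$ and $K\in\KK$, write $a\to_K b$ if $x_a\in b$ and $c(x_a,x_b)\in K$. Two conditions $\F,\GG$ are \emph{$K$-saturated} if, whenever $A$ is $\F$-positive and $B$ is $\GG$-positive, there are $a,a'\in A$ and $b,b'\in B$ with $a\to_K b$ and $b'\to_K a'$.
\end{Def}

This relation is symmetric. By Lemma~\ref{lem:basic}(3), it is preserved when $\F$ and $\GG$ are replaced by extensions. The definition asks only for single arrows, but a diagonal argument turns these into positive sets. A similar argument appears in \cite[Lemma~4.6]{E}.

\begin{Lemma}\label{lem:large}
Suppose that $\F,\GG$ are $K$-saturated, $M$ is a model realizing $\F$, and $\GG\in M$. Then $\GG+E_K(x_M)$ is a condition.
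\end{Lemma}

\begin{proof}
The sets
\begin{align*}
 A&=\{a\in\Omega: E_K(x_a)\text{ is not $\GG$-positive}\},\\
 B&=\{b\in\Omega:\text{there is no $a\in A$ with }a\to_K b\}
\end{align*}
belong to every model that contains $\GG$. We apply Lemma~\ref{lem:basic}(2) three times. Let $N$ be a model realizing $\GG$, and let $b=N\cap X$. If $a\to_K b$, then $x_a\in N$, so $b\in E_K(x_a)\in N$, and therefore $a\notin A$. This shows that $b\in B$, so $B$ is $\GG$-positive. As no arrow leads from $A$ to $B$, saturation implies that $A$ is not $\F$-positive. Hence $M\cap X\notin A$, as required.
\end{proof}

We come to the key lemma. A condition can be split into a saturated pair without losing a model that has been specified in advance.

\begin{Lemma}\label{lem:split}
Suppose that a model $M$ realizes $\F$. Then there are $K\in\KK$ and $K$-saturated extensions $\F',\GG\in M$ of $\F$ such that $M$ realizes $\F'$.
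\end{Lemma}

\begin{proof}
For $K\in\KK$ and $B\subseteq\Omega$, let
\[
 \Gamma_K(B)=\{d\in\Omega: b\to_K d\to_K b'\text{ for some }b,b'\in B\}.
\]
Put $a=M\cap X$. Let $P$ consist of the $\F$-positive sets that belong to $M$, ordered by inclusion; note that $\Omega\in P$. Consider any $B\in P$. It is non-empty, so there is $b\in B\cap M$, and then $x_b\in a$. By Lemma~\ref{lem:basic}(4) there is also $b'\in B$ with $x_a\in b'$. Thus $a\in\Gamma_K(B)$ for
\[
 K=\{c(x_b,x_a),\,c(x_a,x_{b'})\}.
\]
So the upward closed sets $\{B\in P:a\in\Gamma_K(B)\}$, for $K\in\KK$, cover $P$. Lemma~\ref{lem:pigeon} yields $K\in\KK$ and $B_0\in P$ such that
\begin{equation}\tag{$*$}
 a\in\Gamma_K(B)\quad\text{for all $B\in P$ with }B\subseteq B_0 .
\end{equation}
Define
\[
 \GG=\F+B_0,\qquad
 \F'=\F\cup\{\Gamma_K(B): B\subseteq B_0\text{ and $B$ is $\F$-positive}\}.
\]
Here $B$ is not restricted to $M$. All parameters of these two definitions lie in $M$, so $\GG,\F'\in M$. By elementarity, each member of $\F'\setminus\F$ that lies in $M$ equals $\Gamma_K(B)$ for some $\F$-positive $B\subseteq B_0$ that also lies in $M$. Hence $M$ realizes $\F'$, by $(*)$. In particular $\F'$ is a condition, and so is $\GG$, because $B_0\in P$.

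Finally, let $A$ be $\F'$-positive and let $B$ be $\GG$-positive. By Lemma~\ref{lem:basic}(3) and (4), $B\cap B_0$ is $\F$-positive, so $\Gamma_K(B\cap B_0)\in\F'$. By Lemma~\ref{lem:basic}(4), $A$ meets $\Gamma_K(B\cap B_0)$. This provides the arrows in both directions.
\end{proof}

\begin{Def}\label{def:winner}
A point $x$ is a \emph{$K$-winner} for a condition $\F$ if there are a local base $\{U_n:n<\omega\}$ at $x$ and pairwise $K$-saturated conditions $\GG_n$ $(n<\omega)$ such that
\[
 \GG_n\supseteq\F+E_K(x)+\widehat{U_n}\quad\text{for every }n .
\]
\end{Def}

\begin{Lemma}\label{lem:winner}
If a model $M$ realizes $\F$, then $x_M$ is a $K$-winner for $\F$ for some $K\in\KK$.
\end{Lemma}

\begin{proof}
Choose a local base $U_0\supseteq U_1\supseteq\cdots$ at $x_M$ from $\BB$. By Lemma~\ref{lem:base}, $M\cap X\in\widehat{U_n}\in M$ for each $n$. Put $\F_0=\F$. If $M$ realizes $\F_n$, then it realizes $\F_n+\widehat{U_n}$. So Lemma~\ref{lem:split} gives $K_n\in\KK$ and $K_n$-saturated extensions $\F_{n+1},\GG_n\in M$ of $\F_n+\widehat{U_n}$ such that $M$ realizes $\F_{n+1}$. (The resulting sequences need not belong to $M$.)

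By Lemma~\ref{lem:large}, each $\GG'_n=\GG_n+E_{K_n}(x_M)$ is a condition. If $n<m$, then $\GG'_m$ extends $\F_{n+1}$, so $\GG'_m,\GG'_n$ are $K_n$-saturated. Choose $K$ such that $K_n=K$ for infinitely many $n$. The $U_n$ and $\GG'_n$ with these indices are as required.
\end{proof}

Only now are the two colors fixed.

\begin{Lemma}\label{lem:colors}
There are $K\in\KK$ and a condition $\F^*$ such that every extension $\F$ of $\F^*$ has the following property: each $z\in H(\theta)$ belongs to a model $M$ such that $M$ realizes $\F$ and $x_M$ is a $K$-winner for $\F$.
\end{Lemma}

\begin{proof}
Let $D_K$ be the set of conditions with the stated property. If a condition $\F$ were in no $D_K$, with counterexamples $z_K$, then a model realizing $\F$ and containing all the $z_K$ would contradict Lemma~\ref{lem:winner}. If $\F\subseteq\F'\in D_K$, then $\F\in D_K$, as one sees by applying the property of $\F'$ to $\langle z,\F\rangle$. So Lemma~\ref{lem:pigeon} applies to $\PP$ ordered by reverse inclusion, which is non-empty by Lemma~\ref{lem:stationary}.
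\end{proof}

It remains to carry out the recursion of \cite{RT}. We keep a countable list of pairwise saturated conditions, each reserved for a future point. At every stage one of them supplies a winner and is replaced by the conditions that approach that winner.

\begin{Theorem}\label{thm:main}
There is a countably infinite $Y\subseteq X$ without isolated points such that $|c''[Y]^2|\leq 2$.
\end{Theorem}

\begin{proof}
Fix $K$ and $\F^*$ as in Lemma~\ref{lem:colors}. The map $t(m,n)=2^m(2n+1)$ is a bijection from $\omega\times\omega$ onto $\omega\setminus\{0\}$, and $t(m,n)>m$. Put
\[
 L_0=\{0\},\qquad L_{m+1}=(L_m\setminus\{m\})\cup\{t(m,n):n<\omega\}.
\]
The union is disjoint, and $m\in L_m$ for every $m$. At the start of stage $m$ we shall have pairwise $K$-saturated extensions $\F^m_s$ $(s\in L_m)$ of $\F^*$, as well as points $y_k$ with local bases $\{U_{k,n}:n<\omega\}$ for $k<m$. Begin with $\F^0_0=\F^*$.

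At stage $m$, use Lemma~\ref{lem:colors} to find a model $M_m$ containing all of these countably many conditions, points and open sets, such that $M_m$ realizes $\F^m_m$ and $y_m=x_{M_m}$ is a $K$-winner for $\F^m_m$. Let $U_{m,n}$ and $\GG_{m,n}$ $(n<\omega)$ be as in Definition~\ref{def:winner}, and set
\begin{align*}
 \F^{m+1}_{t(m,n)}&=\GG_{m,n} &&(n<\omega),\\
 \F^{m+1}_s&=\F^m_s+E_K(y_m) &&(s\in L_m\setminus\{m\}).
\end{align*}
The families in the second line are conditions by Lemma~\ref{lem:large}. Any two conditions from the first line are $K$-saturated by their choice. Any other two extend conditions of stage $m$ with distinct indices, and so are $K$-saturated as well. This completes the recursion.

Let $Y=\{y_m:m<\omega\}$. Every condition of stage $k+1$ has $E_K(y_k)$ as a member and extends a condition of stage $k$. Hence for $k<m$ we have $E_K(y_k)\in\F^m_m\cap M_m$. Since $M_m$ realizes $\F^m_m$, it follows that $y_m\neq y_k$ and $c(y_k,y_m)\in K$. Similarly, if $m=t(k,n)$, then $\F^m_m\supseteq\GG_{k,n}$, so $\widehat{U_{k,n}}\in\F^m_m\cap M_m$ and $y_m\in U_{k,n}$. Therefore no $y_k$ is isolated in $Y$.
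\end{proof}

The results of Section~\ref{sec:degrees} follow at once. Regularity has not been used up to this point.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given a finite coloring of $[X]^2$, take $Y$ from Theorem~\ref{thm:main}. It is countable and first countable, hence second countable. It is also regular, so it is metrizable by Urysohn's theorem. By Sierpi\'nski's theorem~\cite{S20}, every non-empty countable metrizable space without isolated points is homeomorphic to $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
A metric space is regular and has a $\sigma$-locally finite, hence point-countable, base. If it is left-separated, then for each $n\geq1$ the points at distance at least $1/n$ from all their predecessors form a discrete set, and these sets cover the space. So Theorem~\ref{thm:general} applies to every metric space that is not $\sigma$-discrete. Uncountable sets of reals are of this kind, because discrete sets of reals are countable.
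\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba}
J.~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.

\bibitem{Bu}
D.~R. Burke, \emph{Precipitous towers of normal filters}, J. Symbolic Logic \textbf{62} (1997), 741--754.

\bibitem{E}
T.~Eisworth, \emph{Galvin's conjecture and weakly precipitous ideals}, arXiv:2307.07369.

\bibitem{F}
W.~G. Fleissner, \emph{Left separated spaces with point-countable bases}, Trans. Amer. Math. Soc. \textbf{294} (1986), 665--677.

\bibitem{I}
T.~Inamdar, \emph{A Ramsey theorem for the reals}, arXiv:2405.18431.

\bibitem{RT}
D.~Raghavan and S.~Todorcevic, \emph{Proof of a conjecture of Galvin}, Forum Math. Pi \textbf{8} (2020), e15; arXiv:1809.00922.

\bibitem{S20}
W.~Sierpi\'nski, \emph{Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi}, Fund. Math. \textbf{1} (1920), 11--16.

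\bibitem{S33}
W.~Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

\end{thebibliography}

\end{document}
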